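\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\rL}{\mathrm L}
\newcommand{\eul}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\spb}{\operatorname{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
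\newcommand{\PD}{\textup{(D)}}
\newcommand{\PDD}{\textup{(D$'$)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A converse to Desch's theorem]{A converse to Desch's perturbation theorem and to its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Desch's theorem on positive perturbations of positive semigroups
holds on a Banach lattice with order continuous norm if and only if the lattice
is isomorphic to an AL-space or all positive $C_0$-semigroups on it are
analytic. The dual theorem characterises AM-spaces in the same way. On
$\rL^p$-spaces we prove that the hypotheses of the two theorems together imply
generation, and that either of them suffices if the unperturbed semigroup
extends to a group.
\end{abstract}

\maketitle

\section{Introduction}

A linear evolution equation is well posed when its operator generates a
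$C_0$-semigroup, and in practice this is often verified by a perturbation
argument; see Engel and Nagel \cite[Chapter~III]{EN}. The general perturbation
theorems ask for estimates along the orbits of the unperturbed semigroup, and
these can be hard to obtain.

For positive semigroups on Banach lattices there are three theorems in which a
single condition on the resolvent $R(\la,A)=(\la-A)^{-1}$ is enough. They are due
to Desch \cite{D} and Voigt \cite{V}, to B\'atkai, Jacob, Voigt and Wintermayr
\cite{BJVW}, and to Arendt and Rhandi \cite{AR}, respectively. We write $\spr$ for
the spectral radius and $\spb(A)$ for the spectral bound. The extrapolation space
$E_{-1}$ is recalled in the next section.

\begin{theorem}\label{known}
Let $A$ generate a positive $C_0$-semigroup on a real Banach lattice $E$.
\begin{enumerate}[\upshape(a)]
\item Let $E$ be an AL-space. If $B\colon\dom(A)\to E$ is positive and
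$\spr(BR(\la,A))<1$ for some $\la>\spb(A)$, then $A+B$ generates a positive
$C_0$-semigroup.
\item Let $E$ be an AM-space. If $B\colon E\to E_{-1}$ is positive and
$\spr(R(\la,A_{-1})B)<1$ for some $\la>\spb(A)$, then the part of $A_{-1}+B$ in $E$
generates a positive $C_0$-semigroup.
\item If the semigroup is analytic, then \textup{(a)} holds without any
assumption on $E$.
\end{enumerate}
\end{theorem}

The restriction to AL- and AM-spaces excludes all infinite-dimensional reflexive
spaces, and much of the later work aims at relaxing it. Barbieri and Engel
\cite{BE} allow an arbitrary Banach lattice, provided that the perturbation
factors through an AL- or AM-space. Arora, Gl\"uck, Paunonen and Schwenninger
\cite{AGPS} treat ordered Banach spaces, and Preu{\ss}ler and Schwenninger
\cite{PS} use the geometry of the space to remove the smallness condition from the
Desch--Schappacher theorem. All of these results are sufficient conditions. In the
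opposite direction, examples of Arendt \cite[Section~3]{A} show that (a) fails on
$\rL^p(0,1)$ for $1<p<\infty$ and on $\mathrm C_0(0,1]$. To our knowledge it has
not been determined on which Banach lattices (a) and (b) are true.

We say that $E$ has \emph{property} \PD\ if assertion (a) is true on $E$ for all
$A$ and $B$, and \emph{property} \PDD\ if assertion (b) is. `Isomorphic' always
means isomorphic as a Banach lattice. Our main result says that the three known
theorems account for all cases.

\begin{theorem}\label{main}
Let $E$ be a real Banach lattice with order continuous norm.
\begin{enumerate}[\upshape(a)]
\item $E$ has property \PD\ if and only if $E$ is isomorphic to an AL-space or
every positive $C_0$-semigroup on $E$ is analytic.
\item $E$ has property \PDD\ if and only if $E$ is isomorphic to an AM-space or
every positive $C_0$-semigroup on $E$ is analytic.
\end{enumerate}
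\end{theorem}

When one of the properties fails, it fails even for perturbations of relative
bound zero; see Remark~\ref{rem-main}. On the usual spaces the second alternative
can be omitted.

\begin{corollary}\label{cor}
Let $E$ have order continuous norm. Assume that $E$ is not superreflexive, or has
infinitely many pairwise disjoint atoms, or contains a rearrangement invariant
space on $(0,1)$ as a band. Then $E$ has \PD\ if and only if it is isomorphic to an
AL-space, and $E$ has \PDD\ if and only if it is isomorphic to an AM-space.
\end{corollary}

This covers every space with a $1$-unconditional basis and all order continuous
Orlicz and Lorentz spaces on an interval. We do not know whether the second
alternative in Theorem~\ref{main} occurs for any infinite-dimensional lattice with
order continuous norm. There is also a characterisation without any assumption on
the lattice: $F$ is isomorphic to an AL-space if and only if $\ell^1(F)$ has \PD,
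and to an AM-space if and only if $c_0(F)$ has \PDD\ (Example~\ref{ex-sum}).

Our second theorem describes what remains true on $\rL^p$.

\begin{theorem}\label{Lp}
Let $A$ generate a positive $C_0$-semigroup $(T(t))_{t\ge0}$ on $E=\rL^p(\Omega)$,
$1<p<\infty$.
\begin{enumerate}[\upshape(a)]
\item Let $B\colon\dom(A)\to E$ be positive, and let $\la$ be larger than the
growth bound of the semigroup. Assume that $R(\la,A)B$ has a bounded extension to
$E$, and that this extension and $BR(\la,A)$ both have spectral radius less than
$1$. Then $A+B$ generates a positive $C_0$-semigroup.
\item Assume that $(T(t))_{t\ge0}$ extends to a $C_0$-group. Then every operator $G$
such that $R(\la,G)$ exists and satisfies $R(\la,G)\ge R(\la,A)$ for all large
$\la$ generates a positive $C_0$-semigroup. In particular, the conclusions of
Theorem~\textup{\ref{known}(a)} and \textup{(b)} hold for this $A$.
\end{enumerate}
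\end{theorem}

For $p=2$, part (a) is essentially the positive case of a theorem of Kaiser and
Weis \cite{KW}.

Section~\ref{sec-prel} collects preliminaries and settles the analytic case. In
Section~\ref{sec-blocks} we reduce the construction of counterexamples to estimates
for bounded generators. The main result is proved in Section~\ref{sec-main}, and
Theorem~\ref{Lp} in Section~\ref{sec-Lp}. Section~\ref{sec-ex} contains the proof of
Corollary~\ref{cor} and two examples.

\section{Extrapolation Spaces, Bands and Duality}\label{sec-prel}

All Banach lattices are real, and we complexify when spectral theory is used. We
refer to Meyer-Nieberg \cite{MN} and Lindenstrauss and Tzafriri \cite{LT} for the
general theory. An \emph{AL-space} is a Banach lattice with
$\|f+g\|=\|f\|+\|g\|$ for $f,g\ge0$, and an \emph{AM-space} is one with
$\|f\vee g\|=\max\{\|f\|,\|g\|\}$ for $f,g\ge0$.

Let $A$ generate a positive $C_0$-semigroup on $E$. The space $E_{-1}$ is the
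completion of $E$ for the norm $\|R(\la,A)\cdot\|$, and $A_{-1}$, with domain $E$,
generates the extended semigroup on $E_{-1}$. As in \cite[Section~2]{BJVW}, the
positive cone of $E_{-1}$ is the closure of $E_+$. If $B\colon E\to E_{-1}$ is
positive, then the operators $R(\la,A_{-1})B$, $\la>\spb(A)$, are positive on $E$
and decrease with $\la$.

We begin with the dual of Theorem~\ref{known}(c). The argument is that of Arendt
and Rhandi.

\begin{proposition}\label{analytic}
If $A$ generates a positive analytic semigroup, then
Theorem~\textup{\ref{known}(b)} holds without any assumption on $E$.
\end{proposition}

\begin{proof}
Put $K(\la):=R(\la,A_{-1})B$ and choose $\la_0>0$ larger than the growth bound with
$\spr K(\la_0)<1$. Let $\re\la\ge\la_0$. Then $|R(\la,A)g|\le R(\la_0,A)|g|$ for all
$g$. Taking $g=\mu K(\mu)f$ and letting $\mu\to\infty$ we obtain
$|K(\la)f|\le K(\la_0)|f|$. Hence the Neumann series for $(I-K(\la))^{-1}$ is bounded
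uniformly in $\la$. The part $G$ of $A_{-1}+B$ in $E$ therefore has the resolvent
$R(\la,G)=(I-K(\la))^{-1}R(\la,A)$, and $\|\la R(\la,G)\|$ is bounded for
$\re\la\ge\la_0$. Since $K(\la)\to0$ strongly as $\la\to\infty$, we have
$\la R(\la,G)\to I$ strongly, so $G$ is densely defined. Thus $G$ generates an
analytic $C_0$-semigroup, which is positive because $R(\la,G)\ge0$ for real
$\la\ge\la_0$.
\end{proof}

In order to treat \PD\ and \PDD\ simultaneously, we let $(X,Y)$ denote one of the
pairs $(E,E')$ and $(E',E)$. By an \emph{operator on $X$} we mean a bounded operator
on $E$ in the first case, and the adjoint of such an operator in the second. The
same convention applies to band projections, and to $Y$. For $x\in X$ and $y\in Y$
the map $x\otimes y\colon f\mapsto\pair fy x$ is an operator on $X$. Band projections
are called \emph{disjoint} if their product is zero. If $E'$ is isomorphic to an
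AL-space, then $E''$, and hence $E$, is isomorphic to an AM-space.

Assume that the norm of $E$ is order continuous. Then $E$ is Dedekind complete, and
increasing sequences of band projections on $E$ converge strongly to their
supremum. Moreover, finitely many pairwise disjoint elements of $X_+$ lie in the
ranges of pairwise disjoint band projections. For $X=E'$ this is Nakano's theorem
that disjoint order continuous functionals have disjoint carriers. See
\cite[Sections~1.4 and 2.4]{MN} for these facts.

The following lemma is well known.

\begin{lemma}\label{notAL}
Let $Z$ be a Banach lattice that is not isomorphic to an AL-space, and let $r>0$.
Then there are $g_1,\dots,g_n\in Z_+$ with $\|\sum_jg_j\|=1$ and
$\sum_j\|g_j\|\ge r$. If $Z$ is Dedekind complete, they can be chosen pairwise
disjoint.
\end{lemma}

\begin{proof}
If the first assertion fails, then the supremum of $\sum_j\|g_j\|$ over all
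decompositions $|f|=\sum_jg_j$ with $g_j\ge0$ is an equivalent lattice norm. It is
additive on $Z_+$ by the Riesz decomposition property. If the second assertion
fails, then the supremum of $\sum_j\|P_jf\|$ over all finite decompositions
$I=\sum_jP_j$ into band projections is an equivalent lattice norm. It is additive on
disjoint elements, hence an AL-norm by Kakutani's theorem
\cite[Theorem~1.b.2]{LT}.
\end{proof}

For a Banach lattice $Z$ and $M\in\NN$ we put
\[
u_Z(M):=\sup\bigl\{\|x_1+\dots+x_M\|:\ x_i\in Z_+\text{ pairwise disjoint},\
\|x_i\|\le1\bigr\}.
\]
This function is subadditive and submultiplicative, and $u_Z(M)\le M$. We call $Z$
\emph{$\ell^1$-rich} if $u_Z(M)=M$ for all $M$. Otherwise $u_Z(M)<M$ for all large
$M$, and for each such $M$ we have
\begin{equation}\label{poor}
u_Z(M^k)/M^k\to0\qquad(k\to\infty).
\end{equation}
If $Z$ is the direct sum of two bands $Z_1$ and $Z_2$, then
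$u_Z\le u_{Z_1}+u_{Z_2}$. So by \eqref{poor}, if $Z$ is $\ell^1$-rich, then so is
$Z_1$ or $Z_2$.

\section{Perturbations of Bounded Generators}\label{sec-blocks}

In this section we provide the tool by which the counterexamples will be assembled
from bounded operators.

\begin{definition}
A \emph{block} on $X$ is a triple $(P,A,B)$ of operators on $X$ with the following
properties.
\begin{enumerate}[(i)]
\item $P$ is a band projection, $A=PAP$, $B=PBP\ge0$, and $W:=A+cP\ge0$ for some
$c>0$.
\item $T(t):=\eul^{tA}P$ decays exponentially, and $R:=\int_0^\infty T(t)\di t$
satisfies $\|BR\|\le1$.
\end{enumerate}
Its \emph{bound} is $\sup_t\|T(t)\|$, and its \emph{gain} is $\sup_t\|V(t)\|$, where
\begin{equation}\label{V}
V(t):=\int_0^tT(t-s)BT(s)\di s
=\sum_{n=0}^\infty\eul^{-ct}\frac{t^{n+1}}{(n+1)!}\sum_{k=0}^nW^{n-k}BW^k .
\end{equation}
Blocks are called \emph{disjoint} if their band projections are.
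\end{definition}

Multiplying $A$ and $B$ by the same positive number only changes the time scale. It
leaves $BR$, the bound and the gain unchanged.

\begin{proposition}\label{glue}
Let $E$ be a Banach lattice. Assume that there are pairwise disjoint blocks
$(P_n,A_n,B_n)$, $n\in\NN$, on $X$ with bounds at most $C$ and with gains tending to
infinity. Assume also that the series of the corresponding band projections on $E$
converges strongly. Then there is a generator $A$ of a positive $C_0$-semigroup on
$E$ with the following property.
\begin{enumerate}[\upshape(a)]
\item If $X=E$, there is a positive $B\colon\dom(A)\to E$ with $\|BR(\la,A)\|\to0$ as
$\la\to\infty$, such that for no $\eps>0$ does an extension of $A+\eps B$ generate a
$C_0$-semigroup.
\item If $X=E'$, there is a positive $B\colon E\to E_{-1}$ with
$\|R(\la,A_{-1})B\|\to0$ as $\la\to\infty$, such that for no $\eps>0$ does an
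extension of the part of $A_{-1}+\eps B$ in $E$ generate a $C_0$-semigroup.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X=E'$, we replace all operators by their preadjoints. This preserves formula
\eqref{V} and turns $B_nR_n$ into $R_nB_n$. After passing to a subsequence and
replacing $B_n$ by $2^{-n}B_n$, we have $\|V_n(t_n)\|\ge n$ for some $t_n>0$, and
$\|B_nR_n\|\le2^{-n}$ in case (a), $\|R_nB_n\|\le2^{-n}$ in case (b).

We now separate the time scales. Put $s_1:=1$. Given $s_n$, we speed up the $n$-th
block so that
\[
t_n\le s_n,\qquad \|T_n(t)\|\le2^{-n}\eul^{-t}\quad(t\ge s_n).
\]
Then we choose $0<s_{n+1}\le s_n/2$ with $\|T_n(t)-P_n\|\le2^{-n}$ for
$t\le s_{n+1}$. Let $P_0:=I-\sum_{n\ge1}P_n$ and
\[
T(t):=\eul^{-t}P_0+\sum_{n=1}^\infty T_n(t).
\]
For $t>0$ the series converges in norm, and $(T(t))_{t\ge0}$ is a positive
semigroup. If $s_{n+1}\le t\le s_n$, then $\|T_m(t)-P_m\|\le2^{-m}$ for $m<n$ and
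$\|T_m(t)\|\le2^{-m}$ for $m>n$, so $\|T(t)\|\le C+2$. For $t\ge1$ we have
$\|T(t)\|\le2\eul^{-t}$. The orbits are continuous on the dense span of the bands
$P_nE$. Hence we have a $C_0$-semigroup, and its generator $A$ agrees with $A_n$ on
$P_nE$.

Let $R_n(\la):=P_nR(\la,A)$ for $\la\ge0$. Then $0\le R_n(\la)\le R_n$, and
$\|R_n(\la)\|\le C/\la$ for $\la>0$. Define $Bf:=\sum_nB_nf$. In case (a) this series
converges absolutely in $E$ for $f\in\dom(A)$, and
$\|BR(\la,A)\|\le\sum_n\|B_nR_n(\la)\|$. In case (b) it converges absolutely in
$E_{-1}$ for $f\in E$, and $\|R(\la,A_{-1})B\|\le\sum_n\|R_n(\la)B_n\|$. In both cases
$B$ is positive, and the sums tend to $0$ as $\la\to\infty$ by dominated convergence.

On $P_nE$ the perturbed operator is the bounded operator $A_n+\eps B_n$. If some
extension of the perturbed operator generated a $C_0$-semigroup $(S(t))_{t\ge0}$,
uniqueness of classical solutions and the Dyson--Phillips series would give
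\[
S(t)P_n=\eul^{t(A_n+\eps B_n)}P_n\ge\eps V_n(t)\ge0 .
\]
Then $\|S(t_n)\|\ge\eps n$ with $t_n\le1$, which is impossible.
\end{proof}

If the norm is order continuous, it is enough to find finitely many disjoint blocks
at a time.

\begin{lemma}\label{disjoint}
Let $E$ have order continuous norm. Assume that there is $C$ such that for all
$q,K\in\NN$ there are $K$ pairwise disjoint blocks on $X$ with bounds at most $C$ and
gains larger than $q$. Then the hypotheses of Proposition~\ref{glue} are satisfied.
\end{lemma}

\begin{proof}
Let $(P,A,B)$ be a block with gain larger than $q$. Choose $t>0$ and unit vectors
$f\in X_+$, $y\in Y_+$ with $\pair{V(t)f}y>q$. Let $Q$ be a band projection and
$\bar Q:=I-Q$. Since $0\le\bar QW\bar Q\le W$ and $0\le\bar QB\bar Q\le B$, the triple
$(P\bar Q,\bar QA\bar Q,\bar QB\bar Q)$ is again a block, and its bound is no larger.
Denote its operator \eqref{V} by $V^Q(t)$.

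For positive operators $S_1,\dots,S_l$, telescoping gives
\[
S_1\cdots S_l-\bar QS_1\bar Q\cdots\bar QS_l\bar Q
\le\sum_{i=0}^lS_1\cdots S_i\,Q\,S_{i+1}\cdots S_l .
\]
We apply this to each product in \eqref{V} and obtain $V(t)-V^Q(t)\le\Delta(Q)$. Here
$\Delta(Q)$ is a series of terms $SQ\tilde S$, with positive operators $S,\tilde S$
that do not depend on $Q$ and satisfy $\sum\|S\|\|\tilde S\|<\infty$. Hence
$\nu(Q):=\pair{\Delta(Q)f}y$ is a finite positive additive function on the band
projections, and it is countably subadditive by order continuity. The compressed
block has gain larger than $q-\nu(Q)$.

Now we choose blocks $(P_n,A_n,B_n)$ recursively, with gain larger than $n+1$ and
with associated functions $\nu_n$, such that $\sum_{m<n}\nu_m(P_n)\le2^{-n}$. This is
possible, because among $K$ pairwise disjoint blocks there is one on which
$\sum_{m<n}\nu_m$ is at most $K^{-1}\sum_{m<n}\nu_m(I)$. For $Q_m:=\sup_{n>m}P_n$ we
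have $\nu_m(Q_m)\le1$. Compressing the $m$-th block by $I-Q_m$ therefore gives
pairwise disjoint blocks with gains larger than $m$. The series of their band
projections converges strongly on $E$ by order continuity.
\end{proof}

\section{Shifts and the Proof of the Main Result}\label{sec-main}

Throughout this section $E$ has order continuous norm.

\begin{definition}
A \emph{shift of length $N$} is a positive operator $U$ together with pairwise
disjoint band projections $P_0,\dots,P_N$ such that $U=\sum_{j<N}P_{j+1}UP_j$. We say
that $E$ \emph{admits long shifts} if there are $C\ge1$ and shifts $U_N$ of length $N$
on $E$ such that
\[
\|U_N^k\|\le C\quad(k,N\in\NN),\qquad \lim_{N\to\infty}\|U_N^N\|^{1/N}=1 .
\]
\end{definition}

The adjoint of a shift is a shift, with the projections in reverse order. It
therefore makes no difference whether we consider shifts on $E$, on $X$ or on $Y$.

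We first state the negative part of Theorem~\ref{main} under a geometric hypothesis.

\begin{proposition}\label{core}
Assume that $X$ is not isomorphic to an AL-space, and that $X$ is $\ell^1$-rich or $E$
admits long shifts. Then the conclusion of Proposition~\ref{glue} holds. In
particular, $E$ fails \PD\ if $X=E$, and $E$ fails \PDD\ if $X=E'$.
\end{proposition}

The link with analyticity is the following lemma. The almost invariant functional in
its proof is a device from Perron--Frobenius theory that goes back to Lotz \cite{L}.
Gl\"uck \cite{G} has used Perron--Frobenius theory in a different way to study
analyticity of positive semigroups.

\begin{lemma}\label{extract}
If there is a positive $C_0$-semigroup on $E$ that is not analytic, then $E$ admits
long shifts.
\end{lemma}

\begin{proof}
After rescaling, the semigroup $(T(t))_{t\ge0}$ is exponentially stable and bounded by
some $C\ge1$. As it is not analytic, $\|\omega R(\iu\omega,A)\|$ is unbounded for
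$\omega\in\RR$; see \cite[Corollary~3.7.18]{ABHN}. By complex conjugation it is
unbounded for $\omega>0$. So for each $m\in\NN$ there are $\omega>0$ and a complex unit
vector $f\in\dom(A)$ with $\|Af-\iu\omega f\|\le\omega/m^2$.

Fix $n\ge2$ and put $\zeta:=\eul^{2\pi\iu/n}$ and $S:=T(2\pi/(n\omega))$. We suppress the
dependence on $m$, and $o(1)$ refers to $m\to\infty$ with $n$ fixed. From
$T(t)f-\eul^{\iu\omega t}f=\int_0^t\eul^{\iu\omega(t-s)}T(s)(A-\iu\omega)f\di s$ we get
\[
\|S^kf-\zeta^kf\|\le\pi Ck/m^2\qquad(k\in\NN).
\]
Choose $\phi\in E'_+$ with $\|\phi\|=\pair{|f|}\phi=1$, and let
$\psi:=\frac1m\sum_{k=0}^{m-1}(S')^k\phi$. Since $S^k|f|\ge|S^kf|$, we have
\[
\|\psi\|\le C,\qquad\|S'\psi-\psi\|=o(1),\qquad\pair{|f|}\psi\ge1-o(1).
\]
Put $r:=|Sf-\zeta f|$ and $d:=S|f|-|f|+r$. Then $d\ge0$, because
$S|f|\ge|Sf|\ge|f|-r$. The vector $e:=r+d\ge0$ is bounded in norm and satisfies
$\pair e\psi=o(1)$. Consequently
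\begin{equation}\label{err}
\pair{S^le}\psi=o(1)\qquad(0\le l<n).
\end{equation}

We now cut $f$ according to its phase. With $a:=\cos(\pi/n)\in[0,1)$ let
\[
v_j:=\bigl(\re(\zeta^jf)-a|f|\bigr)^+\qquad(0\le j<n).
\]
By the lattice functional calculus these vectors are pairwise disjoint, and
$v_j\le|f|$. For $z\in\CC$ one has
\[
\sum_{l=0}^{2n-1}\bigl(\re(\eul^{\iu\pi l/n}z)-a|z|\bigr)^+
\ge\Bigl(\cos\frac\pi{2n}-\cos\frac\pi n\Bigr)|z|\ge\frac{|z|}{n^2}.
\]
Multiplying $f$ by a scalar of modulus one does not change $|f|$, $\psi$ or $e$. We may
therefore assume that $\pair{v_{n-1}}\psi\ge\pair{|f|}\psi/(2n^3)$. Furthermore,
\[
Sv_j\ge\re(\zeta^jSf)-aS|f|\ge\re(\zeta^{j+1}f)-a|f|-e .
\]
Together with $Sv_j\ge0$ this gives $Sv_j\ge v_{j+1}-e$ for $j<n-1$.

Let $P_j$ be the projection onto the band generated by $v_j$, and let
$U:=\sum_{j<n-1}P_{j+1}SP_j$. This is a shift of length $n-1$, and $0\le U\le S$ implies
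$\|U^k\|\le C$. From $Uv_j\ge v_{j+1}-e$ we obtain by induction
\[
U^{n-1}v_0\ge v_{n-1}-\sum_{l<n-1}S^le .
\]
By \eqref{err} it follows that
$C\|U^{n-1}\|\ge\pair{U^{n-1}v_0}\psi\ge1/(4n^3)$ for large $m$. As $C$ does not depend
on $n$, this proves the lemma.
\end{proof}

We also need shifts in the $\ell^1$-rich case. Suppose that a band of $X$ is
$\ell^1$-rich, and let $M\in\NN$. The band contains $M$ pairwise disjoint positive
vectors $x_i$ of norm at most $1$ whose sum has norm larger than $M-\frac12$. Hence
there is $y\in Y_+$ with
\begin{equation}\label{rich}
\|y\|\le1,\qquad\pair{x_i}y\ge\tfrac12\quad\text{for all }i .
\end{equation}
Let $x_0,\dots,x_N$ be any $N+1$ of these vectors, and let $P_0,\dots,P_N$ be pairwise
disjoint band projections with $P_ix_i=x_i$. Put
\begin{equation}\label{line}
y_i:=\frac{P_iy}{\pair{x_i}y},\qquad U:=\sum_{i<N}x_{i+1}\otimes y_i .
\end{equation}
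Then $\pair{x_i}{y_l}=\delta_{il}$ and $\sum_i\pair{|f|}{y_i}\le2\|f\|$ for $f\in X$. Thus
$U$ is a shift with $\|U^k\|\le2$ for all $k$, and $\|U^N\|\ge\|x_N\|\ge\frac12$.

\begin{proof}[Proof of Proposition~\ref{core}]
We verify the hypothesis of Lemma~\ref{disjoint}. Fix $K\in\NN$.

\smallskip
\emph{Case 1: $X$ is not $\ell^1$-rich.} Then $E$ admits long shifts, with a constant
$C$. The blocks will be discrete versions of the example $-f'+\alpha f/x$ of Arendt
\cite[Section~3]{A}. Let $M\in\NN$ and
\[
L:=2^{M+5},\qquad t:=2^{M+2}L,\qquad H:=t+L/2 .
\]

First we look for stretches of a shift along which a packet of width $L$ keeps its
norm. Let $U=U_N$, acting on $X$. Choose a unit vector $v_0\in P_0X_+$ with
$\|U^Nv_0\|\ge\|U^N\|/2$, and put $v_j:=U^jv_0\in P_jX_+$. For $s+L\le N$ the numbers
$a(s):=\|v_s+\dots+v_{s+L-1}\|$ satisfy
\[
\|U^N\|/(2C)\le a(s)\le CL .
\]
Call $s\in\{0,H,2H,\dots\}$, $s+2H\le N$, \emph{good} if $a(s+H)\ge a(s)/2$. If $l$
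consecutive values are not good, then $2^l\le2C^2L/\|U^N\|$, so $l=o(N)$. The number
of good values therefore tends to infinity with $N$. For large $N$ there are $K$ good
values whose mutual distances are at least $2H$. For each of them we construct a
block with band projection $P_s+\dots+P_{s+2H-1}$, and these blocks will be pairwise
disjoint.

Renumber so that $s=0$. Let $P:=\sum_{j<2H}P_j$, $W:=PUP$, $A:=W-P$, and
\[
B:=\sum_{m=1}^M\frac{Q_m}{2^mL},\qquad Q_m:=\sum_{2^mL\le j<2^{m+1}L}P_j .
\]
The operator $W$ is nilpotent with powers bounded by $C$. Hence
$T(s)=\eul^{-s}\eul^{sW}P$ is bounded by $C$ and decays exponentially, and
$R=\sum_{k\ge0}W^kP$. Since $Q_mW^k=0$ for $k\ge2^{m+1}L$, we have
$\|Q_mR\|\le2^{m+1}LC$. The ranges of the $Q_m$ are pairwise disjoint, and so
\begin{equation}\label{hardy}
\|BR\|\le2C\,u_X(M).
\end{equation}

Write $B=\sum_j\beta_jP_j$, so that $\sum_j\beta_j=M$. If $i<2L$ and $H\le i+n<H+L$, then
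\[
\sum_{k=0}^nW^{n-k}BW^kv_i=(\beta_i+\dots+\beta_{i+n})v_{i+n}=Mv_{i+n}.
\]
The coefficient $\eul^{-t}t^{n+1}/(n+1)!$ in \eqref{V} equals $\Prob(\xi=n+1)$ for a
Poisson variable $\xi$ with mean $t$. By Chebyshev's inequality,
$\Prob(|\xi-t|<L/2)\ge1-4t/L^2=\frac12$. If $|n+1-t|<L/2$, then $i+n$ takes every value
in $[H,H+L)$ as $i$ runs through $[0,2L)$. For $w:=v_0+\dots+v_{2L-1}$ we conclude that
\[
V(t)w\ge\frac M2\,(v_H+\dots+v_{H+L-1}).
\]
Now $\|w\|\le a(0)+a(L)\le2Ca(0)\le4Ca(H)$, and therefore $\|V(t)\|\ge M/(8C)$. Dividing
$B$ by the right-hand side of \eqref{hardy}, we obtain a block with bound at most $C$
and gain at least $M/(16C^2u_X(M))$. By \eqref{poor} this can be made arbitrarily
large.

\smallskip
\emph{Case 2: $X$ is $\ell^1$-rich.} Let $r>0$. By Lemma~\ref{notAL} there are pairwise
disjoint positive vectors whose sum has norm $1$ and whose norms add up to at least
$2K(r+1)$. Each has norm at most $1$, so we can form $2K$ groups from them, in each of
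which the norms add up to at least $r$. Decompose $X$ into two bands, each containing
$K$ of the groups. One of the bands is $\ell^1$-rich. From it we take as many vectors
satisfying \eqref{rich} as we need, and from the other band we take the $K$ groups.

It is thus enough to construct one block, supported by the band projections belonging
to the following pairwise disjoint positive vectors:
\begin{itemize}
\item $g_1,\dots,g_n$ with $\|\sum_jg_j\|\le1$ and $\sum_j\|g_j\|\ge r$;
\item $x_0,\dots,x_N$ and $z_1,\dots,z_n$, of norm at most $1$ and satisfying
\eqref{rich} with a common $y$, where $N$ is an arbitrarily large multiple of $2^n$.
\end{itemize}
The idea is that the shift along the $x_i$ serves as a clock. It releases $g_j$ at
time $1-2^{-j}$, and $g_j$ is converted into a multiple of $z_j$ during a time of order
$2^{-j}$. At time $1$ the norms of the $g_j$ then add up, whereas the resolvent sees
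only $\sum_jg_j$.

Let $P_i$, $y_i$ and $U$ be as in \eqref{line}, and let $\Pi:=\sum_iP_i$. Let $Q_j$ be
the sum of the band projections belonging to $g_j$ and $z_j$. Choose $\gamma_j\in Y_+$,
supported by the band projection of $g_j$, with $\|\gamma_j\|\le1$ and
$\pair{g_j}{\gamma_j}\ge\|g_j\|/2$. With $i_j:=N(1-2^{-j})$ we define $P:=\Pi+\sum_jQ_j$ and
\[
A:=N(U-\Pi)+\sum_{j=1}^n2^j(z_j\otimes\gamma_j-Q_j),\qquad
B:=\frac N2\sum_{j=1}^ng_j\otimes y_{i_j}.
\]
Then $A+NP\ge0$. Since $\pair{z_j}{\gamma_j}=0$, we have
\[
T(s)=\eul^{-Ns}\eul^{NsU}\Pi+\sum_{j=1}^n\eul^{-2^js}Q_j
+\sum_{j=1}^n2^js\,\eul^{-2^js}\,z_j\otimes\gamma_j .
\]
The three terms have norm at most $2$, $1$ and $2$. For the last one use
$\sigma\eul^{-\sigma}\le2\int_{\sigma/2}^\sigma\eul^{-\tau}\di\tau$ with $\sigma=2^js$. So
$T(s)$ is bounded by $5$, and it decays exponentially. As $N\Pi R=\sum_kU^k\Pi$, we find
for $f\ge0$ that
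\[
N\pair{Rf}{y_i}=\sum_{l\le i}\pair f{y_l}\le2\|f\| .
\]
Hence $BRf\le\|f\|\sum_jg_j$, and $\|BR\|\le1$.

To estimate the gain, note that $BT(s)x_0=\frac12\sum_jp_j(s)g_j$, where
\[
p_j(s):=N\eul^{-Ns}(Ns)^{i_j}/i_j!
\]
is a probability density on $(0,\infty)$ with mean $(i_j+1)/N$ and variance
$(i_j+1)/N^2$. It concentrates at $1-2^{-j}$ as $N\to\infty$. Moreover,
$\pair{T(\tau)g_j}y\ge\frac14\,2^j\tau\eul^{-2^j\tau}\|g_j\|$. Therefore
\[
\pair{V(1)x_0}y\ge\frac18\sum_{j=1}^n\|g_j\|\int_0^1p_j(s)\,2^j(1-s)\eul^{-2^j(1-s)}\di s .
\]
Each of the integrals tends to $1/\eul$ as $N\to\infty$. For $N$ large, depending only
on $n$, the gain is at least $r/24$. Since $r$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Properties \PD\ and \PDD\ are invariant under isomorphisms. So the conditions are
sufficient by Theorem~\ref{known} and Proposition~\ref{analytic}.

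Conversely, assume that some positive $C_0$-semigroup on $E$ is not analytic. Then $E$
admits long shifts, by Lemma~\ref{extract}. If $E$ is not isomorphic to an AL-space,
Proposition~\ref{core} with $X=E$ shows that \PD\ fails. If $E$ is not isomorphic to an
AM-space, then $E'$ is not isomorphic to an AL-space, and Proposition~\ref{core} with
$X=E'$ shows that \PDD\ fails.
\end{proof}

\begin{remark}\label{rem-main}
The proof shows that whenever \PD\ or \PDD\ fails, it fails in the strong form of
Proposition~\ref{glue}. Thus neither theorem can be saved by requiring the resolvent
expression to tend to zero in norm, by taking a small multiple of $B$, or by passing to
an extension of the perturbed operator.
\end{remark}

\section{Perturbation Theory on $\rL^p$}\label{sec-Lp}

We use a discrete form of the convolution inequality of Weis \cite{W}. If $K_k$ are
finitely many positive operators on $\rL^p(\Omega)$ and $(f_n)_{n\in\mathbb Z}$ is a
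finitely supported sequence in $\rL^p(\Omega)$, then
\begin{equation}\label{weis}
\Bigl(\sum_n\Bigl\|\sum_kK_kf_{n-k}\Bigr\|^p\Bigr)^{1/p}
\le\Bigl\|\sum_kK_k\Bigr\|\Bigl(\sum_n\|f_n\|^p\Bigr)^{1/p}.
\end{equation}
Indeed, Minkowski's inequality and positivity give the pointwise estimate
\[
\Bigl(\sum_n\Bigl|\sum_kK_kf_{n-k}\Bigr|^p\Bigr)^{1/p}
\le\sum_k\Bigl(\sum_n|K_kf_n|^p\Bigr)^{1/p}
\le\sum_kK_k\Bigl(\sum_n|f_n|^p\Bigr)^{1/p}.
\]

The following identities are valid on any Banach lattice. Let $A$ and $G$ have positive
resolvents on $[0,\infty)$. For $\mu>0$ put $J:=\mu R(\mu,A)$ and $S:=\mu R(\mu,G)$. The
resolvent equation gives
\begin{equation}\label{sum}
\mu^{-1}S^k=(S^{k-1}-S^k)R(0,G),\qquad\text{hence}\qquad
\mu^{-1}\sum_{k=1}^nS^k\le R(0,G).
\end{equation}
If $G=A+B$ with $B\colon\dom(A)\to E$, then $S-J=\mu^{-1}SBJ=\mu^{-1}JBS$, and telescoping
yields
\begin{equation}\label{duh}
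S^n-J^n=\mu^{-1}\sum_{k=1}^nS^kBJ^{n+1-k}=\mu^{-1}\sum_{k=1}^nJ^{n+1-k}BS^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Lp}]
(a) By rescaling we may assume that $\la=0$ and that the semigroup is bounded. Then the
powers of $J$ are bounded uniformly in $\mu$. By the Neumann series, $G:=A+B$ has a
positive resolvent on $[0,\infty)$, and $R(0,G)B=\sum_{n\ge1}(R(0,A)B)^n$ extends to a
bounded operator $K$ on $E$. The positive cone of $\dom(A)$ is dense in $E_+$. So $K$ is
positive, and by \eqref{sum} the operators $\mu^{-1}S^kB$ extend to the positive
operators $(S^{k-1}-S^k)K$, whose partial sums are at most $K$. The first formula in
\eqref{duh} and \eqref{weis} give
\[
\Bigl(\sum_{n=1}^N\|S^nf\|^p\Bigr)^{1/p}\le cN^{1/p}\|f\|\qquad(f\in E),
\]
with $c$ independent of $\mu$ and $N$. Likewise, the operators $\mu^{-1}BS^k$ are
positive, with partial sums at most $BR(0,G)$. The adjoint of the second formula in
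\eqref{duh}, together with \eqref{weis} for the conjugate exponent $p'$, gives
\[
\Bigl(\sum_{n=1}^N\|(S')^n\phi\|^{p'}\Bigr)^{1/p'}\le cN^{1/p'}\|\phi\|\qquad(\phi\in E').
\]
Hence $\|S\|\le c$, and by H\"older's inequality
\[
N\,|\pair{S^{N+1}f}\phi|=\Bigl|\sum_{n=1}^N\pair{S^nf}{(S')^{N+1-n}\phi}\Bigr|
\le c^2N\|f\|\|\phi\| .
\]
The Hille--Yosida theorem now yields the assertion.

(b) After rescaling, $(T(t))_{t\ge0}$ is bounded and $R(\la,G)\ge R(\la,A)\ge0$ for all
$\la\ge0$. Let $c:=\sup_{0\le s\le1}\|T(-s)\|$. For $\mu\in\NN$ put
\[
Q_\mu:=\frac1\mu\sum_{k=1}^\mu J^kT(-k/\mu).
\]
The operator $J^k$ is the average of $T(s)$ with respect to a probability density with
mean $k/\mu$ and variance $k/\mu^2$. Therefore $Q_\mu\to I$ strongly as $\mu\to\infty$.

Let $f\in E$ and $\phi\in E'$, and put $f_k:=|T(-k/\mu)f|$ and
$\phi_j:=|T(-j/\mu)'\phi|$. The operator $J$ commutes with the group and satisfies
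$0\le J\le S$. Using \eqref{weis} and \eqref{sum}, we obtain for all $n\in\NN$
\[
|\pair{Q_\mu S^nQ_\mu f}\phi|
\le\frac1{\mu^2}\sum_{j,k=1}^\mu\pair{S^{j+n+k}f_k}{\phi_j}
\le c^2\|R(0,G)\|\|f\|\|\phi\| .
\]
For $0<\la<\mu$ we have
$\la R(\la,G)=\frac\la\mu\sum_{k\ge0}(1-\frac\la\mu)^kS^{k+1}$. The series converges in
norm, because the powers of $S$ are bounded by \eqref{sum}. So every power of
$\la R(\la,G)$ is an infinite convex combination of powers of $S$, and
\[
\|Q_\mu(\la R(\la,G))^mQ_\mu\|\le c^2\|R(0,G)\|\qquad(m\in\NN).
\]
Letting $\mu\to\infty$ we obtain the Hille--Yosida estimates for $G$. Since $E$ is
reflexive, they imply that $G$ is densely defined \cite[Proposition~3.3.8]{ABHN}. Thus
$G$ generates a positive $C_0$-semigroup.

Finally, the perturbed operators in Theorem~\ref{known}(a) and (b) satisfy
$R(\la,G)\ge R(\la,A)$ for large $\la$, by the Neumann series.
\end{proof}

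\section{Examples}\label{sec-ex}

We first show that the standard lattices admit long shifts.

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{known} and Proposition~\ref{core} it suffices to prove that $E$ admits
long shifts.

If neither $E$ nor $E'$ is $\ell^1$-rich, then $E$ satisfies an upper $p$-estimate and a
lower $q$-estimate for some $p>1$ and $q<\infty$, and is therefore superreflexive; see
\cite[Section~1.f]{LT}. So if $E$ is not superreflexive, then $E$ or $E'$ is
$\ell^1$-rich, and \eqref{line} provides long shifts.

Next, let $(e_i)_{i\in\NN}$ be pairwise disjoint positive atoms of norm one, and let
$N\in\NN$. We use the Ramsey argument of Brunel and Sucheston \cite{BS}. For $r\le N+1$,
each choice $i_1<\dots<i_r$ defines a norm $\alpha\mapsto\|\sum_l\alpha_le_{i_l}\|$ on
$\RR^r$, lying between the $\ell^\infty$-norm and the $\ell^1$-norm. Such norms can be
divided into finitely many classes, in each of which any two differ by a factor of at
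most $2$. By Ramsey's theorem we may pass to a subsequence $e_0,e_1,\dots$ on which, for
each $r\le N+1$, only one class occurs. Let $Ue_i:=e_{i+1}$ for $i<N$, and let $U$ vanish
on the band disjoint from $e_0,\dots,e_{N-1}$. Then $U$ is a shift of length $N$ with
$\|U^k\|\le2$ and $\|U^N\|\ge1$.

Finally, on a rearrangement invariant space on $(0,1)$ with order continuous norm, the
translations modulo $1$ form a positive $C_0$-group whose generator has the eigenvalues
$2\pi\iu k$, $k\in\mathbb Z$. Extended by the identity on the complementary band, it is a
positive semigroup on $E$ that is not analytic, and Lemma~\ref{extract} applies.
\end{proof}

The next example characterises AL- and AM-spaces among all Banach lattices.

\begin{example}\label{ex-sum}
Let $F$ be any Banach lattice. Then $\ell^1(F)$ has \PD\ if and only if $F$ is isomorphic
to an AL-space, and $c_0(F)$ has \PDD\ if and only if $F$ is isomorphic to an AM-space.

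Sufficiency follows from Theorem~\ref{known}. For the converse let $Z:=F$ in the first
case and $Z:=F'$ in the second, so that $X=\ell^1(Z)$ in both cases. Assume that $Z$ is
not isomorphic to an AL-space. Let $r>0$ and take $g_1,\dots,g_n\in Z_+$ as in
Lemma~\ref{notAL}. Choose $x\in Z_+$ and a positive $y$, in $F'$ in the first case and in
$F$ in the second, with $\|x\|\le2$ and $\|y\|=\pair xy=1$.

Put $d:=8(n+1)$ and $N:=(n+1)d$. Let $P$ be the projection onto the coordinates
$0,\dots,2N$, let $W$ be the nilpotent right shift on these coordinates, and let
$A:=W-P$. Let $Bf$ be the sequence whose only non-zero entry is
$\sum_j\pair{f_{jd}}yg_j$, in coordinate $N$. Then $\|T(t)\|\le1$. Since
$(Rf)_i=\sum_{l\le i}f_l$ for $i\le2N$, we also have $\|BR\|\le1$.

Apply $V(N)$ to the sequence with the single entry $x$ in coordinate $0$. By \eqref{V},
for $0\le l\le N$ the entry of the result in coordinate $N+l$ is
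\[
\sum_{j=1}^n\Prob(\xi=l+jd+1)\,g_j ,
\]
where $\xi$ is a Poisson variable with mean $N$. The sets
$\{l:|l+jd+1-N|<d/2\}$, $1\le j\le n$, are pairwise disjoint subsets of $[0,N]$, and
$\Prob(|\xi-N|<d/2)\ge1-4N/d^2=\frac12$. Hence the result has norm at least $r/2$, and the
gain of the block is at least $r/4$. We place such blocks, with $r\to\infty$, on disjoint
sets of coordinates and apply Proposition~\ref{glue}.
\end{example}

Our last example shows that order continuity cannot be omitted in Theorem~\ref{main}(a).

\begin{example}
The lattice $E:=\ell^\infty\times\rL^1(\RR)$ is not isomorphic to an AL-space, and
translation in the second factor is a positive semigroup that is not analytic. We show
that $E$ nevertheless has \PD.

Let $A$ and $B$ satisfy the hypotheses of Theorem~\ref{known}(a). After increasing $\la$
and rescaling we may assume that $\la=0$ and that $(T(t))_{t\ge0}$ is exponentially
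stable. Let $P$ be the projection onto $\ell^\infty$. For any indices $k_n$ and times
$t_n\to0$, the functionals $\mu_n(f):=(PT(t_n)f-f)_{k_n}$ on $\ell^\infty$ tend to zero
pointwise. By Phillips' lemma, $\sum_k|\mu_n(e_k)|\to0$, where $e_k$ are the unit vectors.
So the diagonal entries of $PT(t)P$ tend to $1$ uniformly as $t\to0$, and there is
$\tau>0$ with $T(t)P\ge P/2$ for $t\le\tau$. It follows that
\[
T(t)P\le2T(t)T(\tau-t)P=2T(\tau)P\qquad(0\le t\le\tau).
\]
The norm is additive on the positive cone of the second factor. Thus for $\phi\in E'_+$
there is $\psi_0\in E'_+$ with $T(t)'\phi\le\psi_0$ for $t\le\tau$ and
$\|\psi_0\|\le c\|\phi\|$, where $c$ does not depend on $\phi$. Then
$\psi:=\sum_{n\ge0}T(n\tau)'\psi_0$ dominates $T(t)'\phi$ for all $t\ge0$, and hence also
$(J')^n\phi$ for all $n$ and $\mu$. With $G:=A+B$, formulas \eqref{sum} and \eqref{duh}
give
\[
\pair{S^nf}\phi\le\pair{f+BR(0,G)f}\psi\qquad(f\ge0).
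\]
These are the Hille--Yosida estimates for $G$, so $A+B$ generates a positive
$C_0$-semigroup.
\end{example}

\end{document}
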